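\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\def\QQ{\mathbb{Q}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}
\def\g{\mathfrak{g}}\def\lh{\mathfrak{h}}\def\lk{\mathfrak{k}}
\def\lp{\mathfrak{p}}\def\ls{\mathfrak{s}}\def\lm{\mathfrak{m}}
\def\fl{\mathfrak{l}}\def\fn{\mathfrak{n}}\def\cO{\mathcal{O}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Inaccessible boundary strata of Mumford--Tate domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Mumford--Tate domain we find the least codimension of a
non-polarizable boundary orbit in the compact dual, and we determine which
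polarizable orbits lie in the closure of a non-polarizable one. In the
bracket-generating case, all boundary orbits are polarizable exactly when the
level is at most two. We also show that an orbit is polarizable if and only if
it contains a boundary arc of a horizontal curve.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{KP}, Kerr and Pearlstein studied the \emph{boundary strata} of a
Mumford--Tate domain $D$, that is, the orbits of $G(\RR)^{\circ}$ in the
boundary of $D$ inside its compact dual $\check D$. Call a stratum
\emph{accessible} if it contains the naive limit
$\lim_{y\to\infty}\tilde\Phi(iy)$ of a lifted period map on the punctured disk
with unipotent monodromy in $G(\QQ)$. Their main theorem assumes that the
horizontal distribution is bracket-generating, and has two parts. A stratum is
accessible if and only if it is \emph{rational} and \emph{polarizable}; and
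polarizability is automatic in codimension one (see also \cite{GGK}). They also
proved that it is automatic in the strongly classical case, and they found
strata of codimension three for which it fails.

Since then the polarizable strata have been studied closely. Kerr and Robles
\cite{KR} constructed many of them by Cayley transforms, with an emphasis on
adjoint varieties. Robles \cite{Ro} parametrized all of them by classifying
horizontal $SL_2$'s, and this parametrization was shown to be injective in
\cite{KPR}. Green, Griffiths and Robles \cite{GGR} examined the codimension-one
strata and the closed one, and found obstructions to the polarizability of the
latter. These results start from a degeneration and produce a stratum. As far
as we know, they leave open how far the second part of the theorem of \cite{KP}
extends, and for which domains it extends to the whole boundary.

Our aim is to answer both questions for all Mumford--Tate domains, without
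assuming bracket-generation. We pass to $K_{\CC}$-orbits by Matsuki duality and
intersect them with a slice transverse to the base cycle. The horizontal
tangent space is a linear subspace of this slice, and a stratum is polarizable
exactly when its dual meets that subspace.

Matsuki points were used to study polarizable strata in \cite{KR}, and the
relation of horizontal $SL_2$'s to Vinberg's theory \cite{Vi} is pointed out in
\cite{Ro}. The idea of mapping orbits in a graded Lie algebra to
$K_{\CC}$-orbits by a (truncated) exponential appears in the work of Barchini
and Trapa \cite{BT} on Kazhdan--Lusztig polynomials.

\subsection*{Summary:}

We regard points of $\check D$ as flags $F$ on the complex Lie algebra $\g$ of
the adjoint group $G$. Let $\g=\oplus\g_j$, with $\g_j=\g^{j,-j}$, be the Hodge
decomposition at a base point, and let $E\in\g$ act on $\g_j$ by $j$. Take roots
with respect to a Cartan subalgebra containing $E$. The \emph{level} of a root
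$\alpha$ is $\alpha(E)$, and the level of $D$ is the largest of these numbers.

\begin{defn*}
A \emph{chain} is a Levi subalgebra $\lm$ of type $B_2$, $G_2$ or $A_3$,
containing the Cartan subalgebra, whose root system has a base of roots of
level one. For a root $\beta$ and a chain $\lm$, put
\[
Y_{\beta}:=\beta(E)\beta^{\vee},\qquad Y_{\lm}:=2\sum\delta^{\vee},
\]
where $\delta$ runs over the (one or two) roots of level two in $\lm$. Let
\[
\nu(Y):=\#\{\text{roots }\alpha\mid 0<\alpha(E)<\alpha(Y)\}.
\]
Define $c(D)$ to be the least of the numbers $\nu(Y_{\beta})$, for $\beta$ of
odd level $\geq3$, and $\nu(Y_{\lm})$, for $\lm$ a chain. If there are no such
numbers, put $c(D):=\infty$.
\end{defn*}

In \S\S3--4 we prove the following (Theorem \ref{main} and Corollary
\ref{level}).

\begin{thm*}
(a) The least codimension of a non-polarizable boundary stratum is $c(D)$.

(b) If $F\in\partial D$ and $F^3\cap\overline{F^1}=0$, then the stratum of $F$
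is polarizable.

(c) A polarizable stratum lies in the closure of a non-polarizable boundary
stratum if and only if its flags satisfy $F^3\cap\overline{F^2}\neq0$.
\end{thm*}

Thus a stratum of codimension less than $c(D)$ is accessible if and only if it
is rational, and for $c(D)<\infty$ some stratum of codimension $c(D)$ is
inaccessible.

\begin{cor*}
Suppose the horizontal distribution is bracket-generating. Then $c(D)\geq3$,
and all boundary strata are polarizable if and only if $D$ has level at most
two.
\end{cor*}

In particular, all boundary strata are polarizable for every domain of
effective Hodge structures of weight two.

In \S5 we turn the codimension-one criterion into a characterization, by
measuring codimension along an integral manifold instead of in $\check D$.

\begin{thm*}
A boundary stratum $\cO$ is polarizable if and only if some horizontal
holomorphic map from a disk $\{|z|<\epsilon\}$ to $\check D$ sends the upper
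half into $D$ and the real diameter into $\cO$. If $\cO$ is also rational, it
contains the naive limit of a variation of geometric origin over a modular
curve.
\end{thm*}

In \S6 we compute $c(D)$ for all period domains without gaps in their Hodge
numbers. For Hodge numbers $(1,h,h,1)$ it is $2h+1$. So in the period domain of
quintic threefolds, every stratum of codimension at most $202$ is accessible,
and some stratum of codimension $203$ is not. We also show that the Hodge
numbers of a stratum do not in general decide its polarizability.

\section{Preliminaries}

Let $G$ be a connected adjoint semisimple group over $\QQ$, with Killing form
$B$, and write $G_{\RR}:=G(\RR)^{\circ}$. Let $F_0$ be the flag of a weight zero
Hodge structure on $\g_{\QQ}$ which is polarized by $-B$ and is given by a
circle in a compact maximal torus $T\leq G_{\RR}$. Then
\[
D=G_{\RR}F_0\subset\check D=G(\CC)F_0=G(\CC)/Q .
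\]
We write the adjoint action as multiplication. Let $\lh\ni E$ be the Lie algebra
of $T_{\CC}$, and let $X_{\alpha}$ denote root vectors.

The element $\theta=\exp(\pi iE)$ acts as a Cartan involution. Its eigenspaces
$\lk$ and $\lp$ are the sums of the even and odd $\g_j$. Let $G_0\leq K_{\CC}$
be the connected subgroups of $G(\CC)$ with Lie algebras $\g_0\subset\lk$, and
let $K\leq G_{\RR}$ be the maximal compact subgroup with Lie algebra
$\lk_{\RR}$. The map $v\mapsto\theta\bar v$ is conjugation with respect to a
maximal compact subgroup $U\leq G(\CC)$. A \emph{grading element} of
$F\in\check D$ is an element $gE$ with $g\in G(\CC)$ and $gF_0=F$.

We quote three facts from \cite[\S\S3.1, 4.1, 5.1, 5.2]{KP}. Their proofs do not
use bracket-generation.

First, every $F$ has a grading element $\xi$ in a conjugation-stable Cartan
subalgebra. Let $\g^{p,q}$ be the joint eigenspaces of $(\xi,\bar\xi)$, so that
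$F^a\cap\overline{F^b}=\oplus_{p\geq a,q\geq b}\g^{p,q}$. The dimensions
$h^{p,q}=h^{q,p}=h^{-p,-q}$ depend only on $\cO=G_{\RR}F$, and
\begin{equation}\label{codim}
\operatorname{codim}_{\RR}\cO=\sum_{p,q>0}h^{p,q}.
\end{equation}

Second, a boundary stratum $\cO$ is \emph{polarizable} if and only if it
satisfies the following equivalent conditions:
\begin{itemize}
\item[(P1)] there are $F\in\cO$ and $N\in\g^{-1,-1}_{\RR}$ with $e^{iyN}F\in D$
for all $y>0$;
\item[(P2)] $\cO$ contains the naive limit of a real $SL_2$-orbit.
\end{itemize}

Third, $\cO$ is \emph{rational} if the filtration
$\oplus_{p+q\geq\bullet}\g^{p,q}$ is $G_{\RR}$-conjugate to one defined over
$\QQ$. The accessible strata are the rational polarizable ones, and each
contains the naive limit of an $SL_2$-orbit $e^{zN}\tilde F$ with
$N\in\g_{\QQ}$. Note that if $G$ has equal ranks over $\QQ$ and $\RR$, then
every stratum is rational, since $\xi+\bar\xi$ is then conjugate to an element
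of the Lie algebra of a $\QQ$-split torus.

We also need Matsuki duality \cite{Ma1,Ma2}, in the form given in \cite{BL} and
\cite[Ch.~8]{FHW}. Call $F$ a \emph{Matsuki point} if $F^0$ contains a Cartan
subalgebra stable under both $\theta$ and conjugation. The grading element $\xi$
in such a subalgebra satisfies $\theta\xi=-\bar\xi$.

\begin{thm}[Matsuki]\label{matsuki}
The Matsuki points in a $G_{\RR}$-orbit $\cO\subset\check D$ form a single
$K$-orbit. Let $\cO^{\vee}$ be the $K_{\CC}$-orbit containing them. Then
$\cO\mapsto\cO^{\vee}$ is a bijection onto the set of $K_{\CC}$-orbits, and
\[
\cO_1\subset cl(\cO_2)\iff\cO_2^{\vee}\subset cl(\cO_1^{\vee}).
\]
\end{thm}

Finally, each nonzero $X\in\g_{-1}$ belongs to a \emph{graded triple}: a
standard $\mathfrak{sl}_2$-triple $(X^+,H,X)$ with $X^+\in\g_1$ and $H\in\g_0$
\cite{Vi}. The element $E-H/2$ centralizes the triple.

\section{From boundary strata to nilpotent elements}

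\subsection{The slice}

Put
\[
\fn:=\bigoplus_{j<0}\g_j,\qquad
\ls:=\fn\cap\lp=\g_{-1}\oplus\g_{-3}\oplus\g_{-5}\oplus\cdots.
\]
For $X\in\ls$, let $\cO(X)$ be the $G_{\RR}$-orbit dual to $K_{\CC}e^XF_0$, and
set
\[
\Sigma_{\cO}:=\{X\in\ls\mid\cO(X)=\cO\}.
\]

\begin{lem}\label{slice}
The set $\Sigma_{\cO}$ is nonempty if and only if $\cO\subset cl(D)$. In that
case it is a smooth, irreducible, $G_0$-stable variety, and
\[
cl(\Sigma_{\cO})=\{X\in\ls\mid\cO\subset cl(\cO(X))\}.
\]
Moreover $\Sigma_D=\{0\}$.
\end{lem}

\begin{proof}
Given $u\in\exp\fn$, write $\theta(u)^{-1}u=e^{2X}$ with $X\in\fn$. Then
$\theta X=-X$, and $ue^{-X}$ is fixed by $\theta$. Hence
$(Z,X)\mapsto e^Ze^XF_0$ identifies $(\fn\cap\lk)\times\ls$ with the open cell
$\exp(\fn)F_0$. The smooth irreducible variety $\cO^{\vee}$ meets this cell in
$(\fn\cap\lk)\times\Sigma_{\cO}$. So $\Sigma_{\cO}$ is smooth and irreducible if
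nonempty, and Theorem \ref{matsuki} gives its closure. The orbit
$D^{\vee}=K_{\CC}F_0$ has the dimension of $\fn\cap\lk$, so $\Sigma_D=\{0\}$.

The group $G_0$ lies in $K_{\CC}$ and fixes $F_0$, so it preserves
$\Sigma_{\cO}$. Its subgroup $t^{-E}$ contracts $\ls$ to $0$. Thus
$\Sigma_{\cO}\neq\emptyset$ if and only if $0\in cl(\Sigma_{\cO})$, that is,
$\cO\subset cl(D)$.
\end{proof}

\begin{lem}\label{numbers}
Let $X\in\ls$, and suppose $e^{-2X}\in QwQ$, where $w\in G(\CC)$ and $wE$
commutes with $E$. Put $Y:=E-wE$. Then $\cO(X)$ has Hodge numbers
\[
h^{p,q}=\dim\{v\in\g_p\mid[Y,v]=(p+q)v\}.
\]
If $w$ normalizes $\lh$, then $\cO(X)$ has codimension $\nu(Y)$.
\end{lem}

\begin{proof}
The number $\dim Gr_F^pGr_{\theta F}^{-q}\g$ is constant as $F$ moves in a
$K_{\CC}$-orbit. At a Matsuki point it equals $h^{p,q}$, because
$\theta\xi=-\bar\xi$. For $F=e^XF_0$ we have $\theta F=e^{-X}F_0$, so the pair
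$(F,\theta F)$ is $G(\CC)$-conjugate to $(F_0,wF_0)$. This pair is split by $E$
and $wE$, which gives the formula. The last claim follows from \eqref{codim}.
\end{proof}

\subsection{Polarizable strata in the slice}

\begin{prop}\label{criterion}
A boundary stratum $\cO$ is polarizable if and only if $\Sigma_{\cO}$ meets
$\g_{-1}$. If $(X^+,H,X)$ is a graded triple with $X\in\Sigma_{\cO}$, the Hodge
numbers of $\cO$ are given by Lemma \ref{numbers} with $Y=H$.
\end{prop}

\begin{proof}
Call a graded triple \emph{real} if $X^+=\bar X$. Real triples correspond to
embeddings of $\mathfrak{sl}_{2,\RR}\cong\mathfrak{su}(1,1)$ in $\g_{\RR}$ which
are morphisms of Hodge structures at $F_0$. By \cite[\S3]{CKS}, the
$SL_2$-orbits through $F_0$ are the corresponding disks
$\{e^{zX}F_0\mid|z|<1\}$. The boundary circle of such a disk is a single
$SU(1,1)$-orbit. By (P2), the polarizable strata are therefore the orbits
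$G_{\RR}e^XF_0$ attached to real triples.

For a real triple we have $e^XF_0=\mathbf{c}F_0$, where
$\mathbf{c}=\exp\frac{\pi}{4}(X-\bar X)$, and
\[
\mathbf{c}E=(E-\tfrac12H)+\tfrac12(X+\bar X).
\]
The two summands commute, and they lie in $i\lk_{\RR}$ and $\lp_{\RR}$. So they
lie in a Cartan subalgebra stable under $\theta$ and conjugation. Hence $e^XF_0$
is a Matsuki point, and $G_{\RR}e^XF_0=\cO(X)$.

For the first claim it remains to see that every graded triple is
$G_0$-conjugate to a real one. The circle $C=\exp(i\RR E)$ normalizes the image
of $SU(2)$ attached to the triple, so both lie in a maximal compact subgroup
$U'\leq G(\CC)$. Write $U'=e^AUe^{-A}$ with $A\in i\,Lie(U)$. This $A$ is unique
and $C\subset U\cap U'$, so $C$ fixes $A$. Thus $e^A\in G_0$. After conjugation
by $e^{-A}$, the image of $SU(2)$ lies in $U$. This means $\theta\bar X=-X^+$,
that is, $\bar X=X^+$.

For the last claim, use the Bruhat decomposition in $SL_2(\CC)$. The Borel
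subgroup with Lie algebra $\langle H,X^+\rangle$ maps into $Q$, and the Weyl
element $w$ satisfies $wE=E-H$.
\end{proof}

We now determine when all of $\Sigma_{\cO}$ lies in $\g_{-1}$.

\begin{prop}\label{threeone}
Let $\cO$ be a boundary stratum whose flags satisfy
$F^3\cap\overline{F^1}=0$. Then $\Sigma_{\cO}\subset\g_{-1}$.
\end{prop}

\begin{proof}
Let $X\in\Sigma_{\cO}$, and write $e^{-2X}=q_1wq_2$ with $q_i\in Q$ and $w$
normalizing $\lh$. By hypothesis $h^{p,q}=0$ for $p\leq-3$ and $q\leq-1$. By
Lemma \ref{numbers}, this says $wF_0^1\subset F_0^{-2}$. Since
$q_2E\in E+F_0^1$, we obtain
\[
e^{-2X}E\in q_1(wE+F_0^{-2})=F_0^{-2}.
\]
Suppose $X\notin\g_{-1}$. Write $X=X_1+X_j+\cdots$ with $X_i\in\g_{-i}$, where
$j\geq3$ is minimal with $X_j\neq0$. Then $[X,E]=X_1+jX_j+\cdots$, and
$[X,[X,E]]$ has components only in levels below $-j$. So $e^{-2X}E$ has the
nonzero component $-2jX_j$ in $\g_{-j}$, a contradiction.
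\end{proof}

\begin{prop}\label{threetwo}
Let $\cO$ be polarizable and $F\in\cO$. Then $\Sigma_{\cO}\subset\g_{-1}$ if and
only if $F^3\cap\overline{F^2}=0$. In this case $\Sigma_{\cO}$ is a single
$G_0$-orbit.
\end{prop}

\begin{proof}
Take $X\in\Sigma_{\cO}\cap\g_{-1}$ and a graded triple for it, and put
$x=\ad X$. Identify the tangent space of $\check D$ at $e^XF_0$ with
$\g/e^xF_0^0$. For $V\in\ls$, the curve $e^{X+tV}F_0$ has tangent vector
$\frac{e^x-1}{x}V$, whose odd part is $\frac{\sinh x}{x}V$. The tangent space of
$\cO^{\vee}$ is the image of $\lk$. Therefore
\begin{equation}\label{tangent}
T_X\Sigma_{\cO}=\Big\{V\in\ls\ \Big|\ \tfrac{\sinh x}{x}V=(e^xf)_{odd}
\text{ for some }f\in F_0^0\Big\}.
\end{equation}

Decompose $\g$ into graded irreducible $\mathfrak{sl}_2$-modules, or
\emph{strings}. The space \eqref{tangent} decomposes accordingly. A string
occupies levels $b,b-1,\dots,-a$, and by Proposition \ref{criterion} it
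contributes to $h^{b,a},h^{b-1,a-1},\dots,h^{-a,-b}$. So
$F^3\cap\overline{F^2}\neq0$ if and only if some string has $b\geq2$ and
$a\geq3$.

Suppose there is such a string, and let $v\neq0$ be a vector of level $2$ in it.
Taking $f=v-xv$, we find that \eqref{tangent} contains
\[
V=(x-x^2\coth x)v=-\tfrac13x^3v+\tfrac1{45}x^5v-\cdots.
\]
Here $x^5v\in\g_{-3}$ is nonzero, so $\Sigma_{\cO}\not\subset\g_{-1}$.

Suppose there is no such string, and let $V$ and $f$ in \eqref{tangent} belong
to one string.
\begin{itemize}
\item If $b\leq1$, write $f=f_1+f_0$ with $f_j\in\g_j$. The level one component
of $(e^xf)_{odd}$ is $f_1$, so $f_1=0$. Then $V=xf_0$.
\item If $b\geq2$, then $a\leq2$. So $V$ has level $-1$, and it is the image
under $x$ of a vector of level $0$.
\end{itemize}
Thus $T_X\Sigma_{\cO}=[\g_0,X]$, and $G_0X$ is open in $\Sigma_{\cO}$. By
irreducibility, $\Sigma_{\cO}\subset\g_{-1}$. The argument now applies to every
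point of $\Sigma_{\cO}$. So every $G_0$-orbit in it is open, and there is only
one.
\end{proof}

\section{Non-polarizable strata}

\subsection{Basic examples}

Let $\lm$ be a chain, with connected group $M\leq G(\CC)$. Then $B_M:=Q\cap M$
is a Borel subgroup of $M$. Number the simple roots $\gamma_i$ of $\lm$ so that
$\gamma_2$ is the long root (types $B_2$, $G_2$) or the middle root (type
$A_3$). Let $s_i$ be the simple reflections, and put
\[
w_{\lm}:=s_2s_1s_2\quad(B_2,G_2),\qquad w_{\lm}:=s_2s_1s_3s_2\quad(A_3).
\]
These words are reduced. The roots of level two are $\gamma_1+\gamma_2$ and, in
type $A_3$, the orthogonal root $\gamma_2+\gamma_3$. The element $w_{\lm}$ is
the product of their reflections. Hence $E-w_{\lm}E=Y_{\lm}$. Likewise
$E-s_{\beta}E=Y_{\beta}$.

\begin{lem}\label{bad}
Let $X\in\ls$, and suppose that one of the following holds:

(i) $e^{-2X}\in Qs_{\beta}Q$ with $\beta(E)\geq3$, and $Y=Y_{\beta}$;

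(ii) $X$ lies in a chain $\lm$, $e^{-2X}\in B_Mw_{\lm}B_M$, and $Y=Y_{\lm}$.

\noindent Then $\cO(X)$ is a non-polarizable boundary stratum of codimension
$\nu(Y)$.
\end{lem}

\begin{proof}
By Lemmas \ref{slice} and \ref{numbers}, $\cO(X)$ is a boundary stratum of
codimension $\nu(Y)$. Suppose it is polarizable. By Proposition \ref{criterion},
$\ad Y$ has the same eigenvalues, with multiplicity, as the neutral element of
an $\mathfrak{sl}_2$-triple. This is impossible in case (i), where $2$ is not an
eigenvalue. It is also impossible for $\lm$ of type $G_2$: then $[\lm,\lm]$ is a
simple factor of $\g$, and the eigenvalues $4$ and $6$ have multiplicities $1$
and $2$.

In the remaining cases we claim that $\alpha(Y)\leq4$ for all roots $\alpha$.
The simple factor concerned is not $G_2$, so all Cartan integers are at most
$2$. This settles type $B_2$. In type $A_3$, let $\delta_1\perp\delta_2$ be the
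roots of level two, and suppose
$\alpha(\delta_1^{\vee})+\alpha(\delta_2^{\vee})\geq3$. Then
$\alpha\neq\delta_i$ and one term is $2$, so $\alpha$ is long and the $\delta_i$
are short. Both terms are then even, hence equal to $2$. So $\alpha$ makes the
angle $\pi/4$ with both $\delta_i$ and lies in their span. This is impossible,
as $\lm$ is a Levi subalgebra of type $A_3$.

By the claim, $F^3\cap\overline{F^2}=0$ on $\cO(X)$. Proposition \ref{threetwo}
gives $X\in\g_{-1}$, so $X=\sum c_iX_{-\gamma_i}$. No $c_i$ vanishes, since
$w_{\lm}$ involves every $s_i$. Thus $X$ is a principal nilpotent of $\lm$. The
Weyl element of its $SL_2$ represents the longest element of the Weyl group of
$M$, so $e^{-2X}$ lies in the open Bruhat cell. But $w_{\lm}$ is not the longest
element.
\end{proof}

\begin{cor}\label{exist}
Each of the numbers in the definition of $c(D)$ is the codimension of a
non-polarizable boundary stratum.
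\end{cor}

\begin{proof}
For $\beta$ of odd level $\geq3$, take $X=X_{-\beta}\in\ls$. For a chain, put
$X'=X_{-\gamma_2}$ and $X''=\sum_{i\neq2}X_{-\gamma_i}$, and let
$u=e^{X'}e^{X''}e^{X'}$. Then $\theta(u)=u^{-1}$, so $u=e^{-2X}$ with
$X\in\ls\cap\lm$. Since the word for $w_{\lm}$ is reduced,
$u\in B_Mw_{\lm}B_M$.
\end{proof}

\subsection{Closure order}

We now show that no non-polarizable stratum has smaller codimension than all of
these examples. For distinguished nilpotent elements and their classification
we refer to \cite[Ch.~8]{CM}.

\begin{lem}\label{roots}
Let $\fl\supset\lh$ be a Levi subalgebra on which $\ad E=\frac12\ad H$, where
$H$ is the neutral element for a distinguished nilpotent of $[\fl,\fl]$. If
$\fl$ has a root of level $\geq3$, then $\fl$ contains a chain.
\end{lem}

\begin{proof}
We work in a simple factor containing such a root. Distinguished nilpotents are
even, so we may choose simple roots of level $0$ or $1$. Then $\fl_1$ generates
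the positive part of $\fl$.

\emph{Types $A$, $D$, $E$.} There are roots $\gamma_1,\gamma_2,\gamma_3$ of
level one such that $\gamma_1+\gamma_2$ and $\gamma_1+\gamma_2+\gamma_3$ are
roots. Normalizing roots to have square length $2$, we get
$(\gamma_1,\gamma_2)=(\gamma_1+\gamma_2,\gamma_3)=-1$. No two $\gamma_i$ are
opposite, so $(\gamma_1,\gamma_3)$ and $(\gamma_2,\gamma_3)$ are $0$ and $-1$ in
some order. The roots in the span of the $\gamma_i$ therefore form a system of
type $A_3$ with base $\{\gamma_i\}$.

\emph{Types $B$, $C$.} The Jordan blocks of a distinguished nilpotent in the
standard representation are all odd in type $B$ and all even in type $C$. As
there is a root of level $\geq3$, there are weights $a,b$ of levels $2,1$ in
type $B$, and of levels $\frac32,\frac12$ in type $C$. Take the base
$\{a-b,b\}$, respectively $\{a-b,2b\}$.

\emph{Type $F_4$.} In Bourbaki's numbering, the simple roots have levels
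$1111$, $1101$, $0101$ or $0100$. Pair the long root $\alpha_2$ with the short
root $\alpha_3$, $\alpha_3+\alpha_4$, $\alpha_3+\alpha_4$ or
$\alpha_1+\alpha_2+2\alpha_3+\alpha_4$, respectively. In each case both roots
have level one and their inner product is negative, so we get type $B_2$.

\emph{Type $G_2$.} The subregular grading has level two. So the grading is the
principal one, and the factor itself gives a chain.
\end{proof}

\begin{prop}\label{degenerate}
If $\Sigma_{\cO}\not\subset\g_{-1}$, then $\cO$ lies in the closure of a
non-polarizable boundary stratum of codimension at least $c(D)$.
\end{prop}

\begin{proof}
Put $\Sigma=cl(\Sigma_{\cO})$. By Lemma \ref{slice}, we must find $X\in\Sigma$
such that $\cO(X)$ is non-polarizable of codimension $\geq c(D)$. If $\Sigma$
contains a root vector of level $\leq-3$, this follows from Lemma \ref{bad}(i).
Assume from now on that it contains none.

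\emph{Step 1: the projection $\pr:\Sigma\to\g_{-1}$ is finite.} Suppose
$0\neq X\in\Sigma$ and $\pr X=0$. The roots occurring in $X$ span a strictly
convex cone. Choose a cocharacter of $T_{\CC}$ which vanishes on one extremal
ray and is positive on the rest of the cone. It contracts $X$ to a root vector
of level $\leq-3$ in $\Sigma$, contrary to our assumption. So
$\pr^{-1}(0)=\{0\}$. Now $\pr$ is equivariant for $t^{-E}$, which acts with
positive weights. By the graded Nakayama lemma, $\pr$ is a finite morphism.

It follows that $\pr(\Sigma)$ is closed. Since a connected group acts trivially
on a finite fiber, it also follows that
\begin{equation}\label{fix}
\text{a torus in $G_0$ which fixes $\pr X$ fixes $X$}\qquad(X\in\Sigma).
\end{equation}

\emph{Step 2: reduction to a chain.} Choose $X'\in\Sigma\setminus\g_{-1}$ and a
graded triple $(X_1^+,H,X_1)$ for $X_1=\pr X'\neq0$. Let $S$ be a maximal torus
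in the centralizer of the triple, with $E-H/2\in Lie(S)$. Then $S\leq G_0$, and
after conjugating by $G_0$ we may assume $S\leq T_{\CC}$.

Let $\fl\supset\lh$ be the centralizer of $S$. By the maximality of $S$, the
element $X_1$ is distinguished in $[\fl,\fl]$. Also $\ad E=\frac12\ad H$ on
$\fl$. By \eqref{fix} we have $X'\in\fl$, so $\fl$ has a root of level $\geq3$.
Lemma \ref{roots} provides a chain $\lm\subset\fl$.

By $\mathfrak{sl}_2$-theory, $[\fl_0,X_1]=\fl_{-1}$. So $G_0X_1$ contains a
dense subset of $\fl_{-1}$, and $\fl_{-1}\subset\pr(\Sigma)$. Choose
$X\in\Sigma$ with $\pr X=\sum X_{-\gamma_i}$, the sum being over the simple
roots of $\lm$. As $\lm$ is the centralizer of a subtorus of $T_{\CC}$,
\eqref{fix} gives $X\in\lm$.

\emph{Step 3: the Bruhat cell.} Let $e^{-2X}\in B_MwB_M$. The element
$\theta\in T_{\CC}$ conjugates $e^{-2X}$ to its inverse, so $w$ is an
involution. Since $X$ lies in no proper standard parabolic subalgebra of $\lm$,
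the element $w$ involves every simple reflection.

Suppose $w$ is the longest element. Then the stabilizer in $\lm$ of $e^XF_0$ is
a Borel subalgebra opposite to its image under $\theta$. Together with
$\lk\cap\lm$ it therefore spans $\lm$. Hence $K_{\CC}e^XF_0$ contains a dense
subset of $MF_0$, and $\Sigma\supset\ls\cap\lm$. But $\lm$ contains a root
vector of level $-3$, contrary to our assumption.

In type $A_3$, the remaining possibilities for $w$ are the permutations
$(13)(24)=w_{\lm}$ and $(14)$. In rank two they are the reflections in the
non-simple positive roots. Thus $w=w_{\lm}$, or $w=s_{\beta}$ with
$\beta(E)\geq3$. By Lemma \ref{bad}, $\cO(X)$ is not polarizable. Its
codimension is one of the numbers defining $c(D)$, unless $\lm$ has type $G_2$
and $\beta(E)=4$. In that case $s_{\beta}=s_1s_2s_1$, and the codimension is
$3=\nu(Y_{\lm})$.
\end{proof}

\subsection{Main results}

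\begin{thm}\label{main}
Let $D$ be any Mumford--Tate domain.

(a) The least codimension of a non-polarizable boundary stratum is $c(D)$.

(b) A boundary stratum on which $F^3\cap\overline{F^1}=0$ is polarizable.

(c) A polarizable stratum lies in the closure of a non-polarizable boundary
stratum if and only if $F^3\cap\overline{F^2}\neq0$ on it.
\end{thm}

\begin{proof}
(a) Let $\cO$ be a non-polarizable boundary stratum. Then $\Sigma_{\cO}$ is
nonempty and disjoint from $\g_{-1}$, by Lemma \ref{slice} and Proposition
\ref{criterion}. Proposition \ref{degenerate} gives
$\operatorname{codim}\cO\geq c(D)$. If $c(D)$ is finite, it is attained by
Corollary \ref{exist}.

(b) Combine Propositions \ref{threeone} and \ref{criterion}.

(c) If $F^3\cap\overline{F^2}=0$, then $cl(\Sigma_{\cO})\subset\g_{-1}$ by
Proposition \ref{threetwo}. By Lemma \ref{slice} and Proposition
\ref{criterion}, every boundary stratum with $\cO$ in its closure is then
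polarizable. Otherwise $\Sigma_{\cO}\not\subset\g_{-1}$, and Proposition
\ref{degenerate} applies.
\end{proof}

\begin{cor}\label{level}
(i) All boundary strata are polarizable if and only if $\g_j=0$ for all odd
$j\geq3$. In this case $\cO\mapsto\Sigma_{\cO}$ is a bijection from the orbits
in $cl(D)$ to the $G_0$-orbits in $\g_{-1}$, and it reverses closure order.

(ii) If the horizontal distribution is bracket-generating, then the condition in
(i) says that $D$ has level at most two. In any level, $c(D)\geq3$ under this
hypothesis.
\end{cor}

\begin{proof}
(i) Every chain has a root of level three, so the condition is equivalent to
$c(D)=\infty$. When it holds we have $\ls=\g_{-1}$, and the bijection comes from
Proposition \ref{threetwo} and Lemma \ref{slice}.

(ii) Here $\g_{j+1}=[\g_1,\g_j]$ for $j\geq1$, which gives the first claim. For
$Y=E-wE$, the number $\nu(Y)$ counts the roots with $\alpha(E)>0>\alpha(wE)$.
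Counting only roots of $\lm$, we see that $\nu(Y_{\lm})$ is at least the length
of $w_{\lm}$, which is $3$ or $4$. A root $\beta$ of level $\geq3$ is a sum of
two roots of positive level. One of them, say $\alpha$, has
$\alpha(\beta^{\vee})\geq1$. Then $\nu(Y_{\beta})$ counts the three distinct
roots $\beta$, $\alpha$ and $-s_{\beta}\alpha$.
\end{proof}

\section{Horizontal curves and geometric limits}

\subsection{Boundary arcs}

The next result assumes nothing about monodromy. Its proof compares two growth
rates and then rescales, in the spirit of Schmid's orbit theorems \cite{Sc}.

\begin{thm}\label{arcs}
A boundary stratum $\cO$ is polarizable if and only if there is a horizontal
holomorphic map $f:\{|z|<\epsilon\}\to\check D$ with $f(z)\in D$ for $\Im z>0$
and $f(z)\in\cO$ for $z$ real.
\end{thm}

\begin{proof}
If $\cO$ is polarizable, take $f(z)=e^{zN}F$ with $F$ and $N$ as in (P1).

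For the converse we first fix notation. To $F\in\check D$ attach the line
$\ell_F=\bigotimes_{p\geq1}\det F^p$, inside a fixed tensor product of exterior
powers of $\g$. This space inherits two Hermitian forms from $\g$: the
$G_{\RR}$-invariant form $(u,v)=-B(u,\bar v)$, and the positive definite
$U$-invariant form $\langle u,v\rangle=-B(u,\theta\bar v)$.

For $0\neq s\in\ell_F$, put $P(s)=|(s,s)|$. For a unit vector
$s_0\in\ell_{F_0}$ we have $P(s_0)=1$, so $P>0$ over $D$. Over $\partial D$ we
have $P=0$, because the radical $F^1\cap\overline{F^0}$ of $(\ ,\ )$ on $F^1$ is
nonzero by \eqref{codim}.

For $F=uF_0$ with $u\in U$, put $\xi_F=uE$. This is the unique self-adjoint
grading element of $F$, and it depends continuously on $F$. We have
\begin{equation}\label{moment}
\langle As,s\rangle=\tfrac12B(A,\xi_F)\|s\|^2\qquad(A\in\g,\ s\in\ell_F).
\end{equation}
It suffices to check this at $s_0$. Both sides then vanish on root vectors, and
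on $\lh$ both equal $\sum_{\alpha(E)>0}\alpha(E)\alpha(A)$.

Now let $f$ be given, and let $s(z)$ be a holomorphic generator of
$\ell_{f(z)}$. The function $(s(z),s(z))$ is real-analytic and not identically
zero. Move the origin to a general real point and shrink the disk. Then, with
$y=\Im z>0$,
\[
P(s(z))=y^mh(z),
\]
where $m\geq1$ is an integer and $h$ is positive and real-analytic on the whole
disk. Translating by $G_{\RR}$, we may assume that $F=f(0)$ is a Matsuki point.
Use the bigrading given by $\xi=\xi_F$, and put
$Y=\xi+\bar\xi=\xi-\theta\xi\in\lp_{\RR}$. For $A\in\lp_{\RR}$ write
$|A|^2=B(A,A)$.

\emph{Step 1: $m\leq|Y|^2/4$.} Write $f(iy)=e^AkF_0$, with $A=A(y)\in\lp_{\RR}$
and $k\in K$. The function $\psi(t)=\log\|e^{tA}ks_0\|^2$ is convex and vanishes
at $0$. By \eqref{moment},
\[
\log\frac{\|s(iy)\|^2}{P(s(iy))}=\psi(1)\leq\psi'(1)=B(A,\xi_{f(iy)}).
\]
As $y\to0$, the odd part of $\xi_{f(iy)}$ tends to $Y/2$. Hence
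\begin{equation}\label{growth}
m\log(1/y)+O(1)\leq|A(y)|\,\big(\tfrac12|Y|+o(1)\big).
\end{equation}

For $X\in\g_{-1}$, formula \eqref{moment} gives
\[
\|Xs_0\|^2=\langle[\bar X,X]s_0,s_0\rangle=\tfrac12B(X,\bar X).
\]
Thus $P(e^{zX}s_0)=1-\frac12B(X,\bar X)|z|^2+O(|z|^4)$. Let $X_z$ be the element
of Hodge type $(-1,1)$ at $f(z)$ which represents $f'(z)$. By
$G_{\RR}$-invariance of the curvature,
\[
\tfrac12B(X_z,\bar X_z)=-\partial_z\partial_{\bar z}\log P(s(z))
=\frac{m}{4y^2}+O(1).
\]
The image of the path $y\mapsto f(iy)$ in $G_{\RR}/K$ has velocity
$iX_z-i\bar X_z$, of square length $2B(X_z,\bar X_z)=m/y^2+O(1)$. Its distance
from the base point is $|A(y)|$. So $|A(y)|\leq\sqrt m\log(1/y)+O(1)$, and
\eqref{growth} yields $m\leq\frac12\sqrt m\,|Y|$, as required.

\emph{Step 2: rescaling.} Near $0$, lift the real-analytic arc $f|_{\RR}$ from
$\cO$ to $G_{\RR}$ and complexify the lift. This gives $f(z)=g(z)F$, where $g$
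is holomorphic, is real on the real axis, and has $g(0)=1$. We may take
$s(z)=g(z)s$ with $s\in\ell_F$. By horizontality, $\omega=g^{-1}g'$ takes values
in $F^{-1}$. Being real on the real axis, it takes values in
$F^{-1}\cap\overline{F^{-1}}=\oplus_{p,q\geq-1}\g^{p,q}$. Let
$N\in\g^{-1,-1}_{\RR}$ be the $(-1,-1)$-component of $\omega(0)$.

For $t>0$, put $a_t=\exp(\frac12(\log t)Y)\in G_{\RR}$ and
$g_t(z)=a_tg(tz)a_t^{-1}$. Then
\[
g_t^{-1}g_t'=\sum_{p,q\geq-1}t^{1+(p+q)/2}\,\omega^{p,q}(tz)\longrightarrow N
\qquad(t\to0),
\]
uniformly for $|z|\leq1$. So $g_t(i)\to e^{iN}$. Since $a_t$ fixes $F$, we have
$g_t(i)F=a_tf(it)\in D$. Hence $e^{iN}F\in cl(D)$.

By \eqref{moment}, $Y$ acts on $\ell_F$ by $\frac12B(Y,\xi)=|Y|^2/4$. Therefore
\[
P(g_t(i)s)=t^{-|Y|^2/4}P(s(it))=t^{\,m-|Y|^2/4}\,h(it).
\]
By Step 1 this stays away from zero as $t\to0$. So $P(e^{iN}s)\neq0$, and
$e^{iN}F\in D$. Applying $a_{1/y}$ gives $e^{iyN}F\in D$ for all $y>0$, which is
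(P1).
\end{proof}

\subsection{Geometric limits}

The usual construction of special points, applied to the centralizer of an
$SL_2$, shows that accessible strata are reached by algebraic families.

\begin{prop}\label{geometric}
Every rational polarizable stratum $\cO$ contains the naive limit, at a cusp, of
a period map from a modular curve whose variation on $\g_{\QQ}$ is a direct
summand of a sum of Tate twists of cohomology sheaves of abelian schemes.
\end{prop}

\begin{proof}
By \S2, $\cO$ contains the naive limit of an $SL_2$-orbit $e^{zN}\tilde F$ with
$N\in\g_{\QQ}$. The element $N$ belongs to a rational $\mathfrak{sl}_2$-triple,
and any two real triples with nilnegative element $N$ are conjugate by a real
unipotent element fixing $N$. So we may assume that the homomorphism
$\rho:SL_2\to G$ of the orbit is defined over $\QQ$.

Let $Z$ be the connected centralizer of $\rho$, a reductive $\QQ$-group. The
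circle acting by $z^{p-q}$ on the Deligne splitting of $(\tilde F,W(N))$ lies in
a maximal real torus of $Z$. The $Z(\RR)^{\circ}$-conjugates of the regular
elements in its Lie algebra form an open set, which contains a rational point.
After conjugation by $Z(\RR)^{\circ}$, we may therefore assume that this torus
is defined over $\QQ$.

Decompose $\g_{\QQ}=\oplus_j\operatorname{Sym}^j(\QQ^2)\otimes M_j$ under
$\rho$. Each $M_j$ is a Tate twist of a primitive part of the limit mixed Hodge
structure. It is polarizable and has commutative Mumford--Tate group. Such a
Hodge structure is, up to a Tate twist, a summand of the cohomology of an
abelian variety with complex multiplication \cite{Ab}.

The $SL_2$-orbit is $\rho$-equivariant, so it descends to the modular curve of
level $\Gamma(3)$. If $\pi$ is the universal elliptic curve, the resulting
variation is $\oplus_j\operatorname{Sym}^j(R^1\pi_*\QQ)\otimes M_j$. This has
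the required form.
\end{proof}

\section{Examples}

\subsection{Period domains}

Let $D$ be a connected period domain for Hodge structures $V$ of weight $k$,
with $h^p:=h^{p,k-p}>0$ for $0\leq p\leq k$. For $k\leq2$ we have
$c(D)=\infty$.

\begin{prop}\label{period}
Let $k\geq3$. Put $\mu=2h^m+1$ if $k=2m+1$, and $\mu=h^m+2h^{m+1}$ if $k=2m$.
Then
\[
c(D)=\min\Big\{\mu,\ \min_{1\leq p\leq k-2}2(h^p+h^{p+1})\Big\}.
\]
\end{prop}

\begin{proof}
Let $d_t=h^{t+k/2}$ be the number of weights of $V$ of level $t$, so that $\mu$
is $2d_{1/2}+1$ or $d_0+2d_1$. The roots are the differences $a-b$ of distinct
weights, with $b\neq-a$ if $k$ is even. For each $Y=E-wE$ in the definition of
$c(D)$, we count the roots with $\alpha(E)>0>\alpha(wE)$. There are three cases.

(1) \emph{The element $wE$ is obtained from $E$ by changing the sign of one
coordinate $a$, with $a(E)\geq\frac32$.} This covers $\beta=a$ and $\beta=2a$.
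For $k$ even it also covers the chains with base $\{b,a-b\}$ (when $d_0$ is odd)
or $\{b-z,a-b,b+z\}$ (when $d_0$ is even), where $a,b,z$ have levels $2,1,0$.
The roots counted are the $a-x$ with $|x(E)|<a(E)$, together with $2a$ if $k$ is
odd. So $\nu(Y)\geq\mu$. Equality holds when $a(E)$ is $\frac32$ or $2$, and
this always occurs.

(2) \emph{$w=s_{a-b}$, with $a$ and $b$ linearly independent.} We may assume
$a(E)\geq|b(E)|$. The roots counted include $a-b$. They also include $a-x$ and
$x-b$, for each weight $x\neq-b$ with $b(E)<x(E)<a(E)$.

One instance is the chain with base $\{a+b,-2b\}$, where $a,b$ have levels
$\frac32,-\frac12$. There $2a$ and $-2b$ are counted as well, and $\nu(Y)=\mu$.

In the other instances $a(E)-b(E)\geq3$. Let $S$ be the sum of the $d_t$ with
$b(E)<t<a(E)$; it has at least two terms. If the level of $-b$ is outside this
range, then $\nu(Y)\geq2S+1$, which exceeds one of the numbers
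$2(h^p+h^{p+1})$. Otherwise the range contains $\frac12$ (for $k$ odd) or both
$0$ and $1$ (for $k$ even), and $\nu(Y)\geq2S-1\geq\mu$.

(3) \emph{A chain of type $A_3$ whose roots are the differences of four linearly
independent weights $a_0,\dots,a_3$, with $a_i(E)=t+i$.} Here $w$ exchanges
$a_0$ with $a_2$ and $a_1$ with $a_3$. By symmetry we may assume
$t\geq-\frac32$.

If $t\geq0$, we count four roots of the chain, and two more roots for each
further weight of level $t+1$ or $t+2$. So $\nu(Y)=2(d_{t+1}+d_{t+2})$. In the
other cases we count first the roots in the span of the $a_i$ and then the rest:
\[
\begin{array}{ll}
t=-\frac12:&\nu(Y)=6+2(d_{1/2}-2)+2(d_{3/2}-1),\\[2pt]
t=-1:&\nu(Y)=6+2(d_0-2)+2(d_1-2),\\[2pt]
t=-\frac32:&\nu(Y)=10+4(d_{1/2}-2).
\end{array}
\]
Each of these is at least $\mu$; note that the second case requires $d_0\geq2$.

This proves the lower bound, and shows that $\mu$ is attained. Consider finally
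a term $2(d_{t+1}+d_{t+2})$ of the stated minimum, with $t\geq-\frac32$. If
$t>0$, or if $t=0$ and $d_0\geq2$, it is attained in case (3). Otherwise it
exceeds $\mu$.
\end{proof}

For odd $k$ the group $G$ is split over $\QQ$. So every stratum of codimension
less than $c(D)$ is accessible, even by a variation of geometric origin. For
Hodge numbers $(1,h,h,1)$ we get $c(D)=2h+1$. When $h=1$, Corollary \ref{exist}
recovers the two non-polarizable strata of codimension three found in
\cite[\S6.1]{KP}.

\subsection{Counterexamples}

We close with two examples which mark the limits of the results above.

\subsubsection{Hodge numbers do not decide polarizability}

Take the period domain with Hodge numbers $(1,2,2,1)$. Choose linearly
independent weights $a,b',b$ of levels $\frac32,\frac12,-\frac12$. The element
$X=X_{b'-a}+X_{b-b'}\in\g_{-1}$ has a graded triple with $H=2(a-b)^{\vee}$. This
equals $Y_{\lm}$ for the chain with base $\{a+b,-2b\}$. So the polarizable
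stratum $\cO(X)$ has the same numbers $h^{p,q}$ as the non-polarizable stratum
attached to $\lm$ in Corollary \ref{exist}. Both have codimension five. Thus
Theorem \ref{main}(b) cannot be replaced by a necessary and sufficient condition
on the $h^{p,q}$.

\subsubsection{Other limit points need not be polarizable}

Take Hodge numbers $(1,1,1,1)$. Let $\Phi$ be a period map on the punctured disk
whose monodromy is a transvection along $\delta\in V_{\QQ}$, and suppose $F^3V$
is not identically orthogonal to $\delta$. This happens at the conifold point of
the mirror quintic family. For general $\tau$, the flags $\tilde\Phi(\tau+j)$
converge as $j\to\infty$ to the flag with
\[
F^3V=\CC\delta,\qquad
F^2V=\CC\delta+\big(\tilde\Phi(\tau)^2\cap\delta^{\perp}\big).
\]
For $\Im\tau\gg0$, the line $F^2V/\CC\delta$ is close to the $(3,0)$-part of the
limit Hodge structure on $\delta^{\perp}/\CC\delta$, so it is not real. But in a
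polarizable stratum with $F^3V$ real one has $N^3\neq0$ on $V$, and then the
whole flag is real. So this limit point lies in a non-polarizable stratum.

\end{document}
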